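\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Phiw}{\Phi_{\mathrm w}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the weak Harnack inequality]
{A short proof of the weak Harnack inequality for unbounded supersolutions with generalized Orlicz growth}
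\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak Harnack inequality of Benyaiche, Harjulehto, H\"ast\"o and
Karppinen for unbounded supersolutions with generalized Orlicz growth, including the optimal range
of exponents. It needs no Moser or De Giorgi iteration, no John--Nirenberg lemma and no covering
argument. It also removes one assumption from the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main theorem of Benyaiche, Harjulehto, H\"ast\"o and Karppinen
\cite{BHHK}: a non-negative supersolution with generalized Orlicz growth satisfies the weak Harnack
inequality, with a constant that depends on a Lebesgue or Sobolev norm of the function rather than
on its supremum. The only inequalities that we quote are those of H\"older, Sobolev and Poincar\'e.

Let us recall what is known. Harnack estimates for bounded functions were obtained in the variable
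exponent case in \cite{Alk97}, in the double phase case in \cite{BarCM15} and in the generalized
Orlicz case in \cite{BenK20}. Unbounded supersolutions were treated in \cite{HarKL07} for variable
exponents and in \cite{BHHK} in general; see \cite{HarHJ22} for non-doubling growth. The proof in
\cite{BHHK} consists of three iterations (for large negative, small negative and positive exponents)
and the John--Nirenberg lemma. Savchenko, Skrypnik and Yevgenieva \cite{SavSY23} gave another proof
of the Lebesgue case with a small exponent, valid for De Giorgi classes; see also \cite{CiaHS24}.
It rests on De Giorgi's lemmas, a local clustering lemma and repeated expansion of positivity, and
it does not give the optimal exponent.

Let $\Omega\subset\Rn$ be open and let $f:\Omega\times\Rn\to\Rn$ satisfy, for some $0<\nu\le\Lambda$,
\begin{equation}\label{eq:growth}
f(x,\xi)\cdot\xi\ge\nu\,\phi(x,|\xi|)
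\quad\text{and}\quad
|f(x,\xi)|\le\Lambda\,\frac{\phi(x,|\xi|)}{|\xi|},
\end{equation}
where the quotient means $0$ at $\xi=0$. The conditions on $\phi$ are defined in
Section~\ref{sect:prelim}.

\begin{defn}
We call $u\in W^{1,\phi}_\loc(B)$ a \emph{supersolution} in the ball $B\subset\Omega$ if
$\int_B f(x,\nabla u)\cdot\nabla h\,dx\ge0$ whenever $h\in W^{1,\phi}(B)$ is non-negative and
compactly supported in $B$.
\end{defn}

For $p<n$ we put $p^*:=\frac{np}{n-p}$ and $\ell(p):=\frac{n(p-1)}{n-p}$; for $p\ge n$ both are
$\infty$. We also put $s_*:=\frac{ns}{n+s}$, with $\infty_*:=n$. The next theorem corresponds to
\cite[Theorem~1.4]{BHHK}. It is a special case of Theorem~\ref{thm:general}, which also contains the
general version \cite[Theorem~3.9]{BHHK}; see Corollary~\ref{cor:omega}.

\begin{thm}[The weak Harnack inequality]\label{thm:main}
Let $\phi\in\Phiw(\Omega)$ satisfy {\rm(A0)}, {\rm(aInc)}$_p$ and {\rm(aDec)}$_q$ with
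$1<p\le q<\infty$, and let $u\ge0$ be a supersolution in $B_{2R}$. Suppose that either
\begin{enumerate}
\item $\phi$ satisfies {\rm(A1-$s_*$)} and $\|u\|_{L^s(B_{2R})}\le d$ for some $s\in(0,\infty]$; or
\item $\phi$ satisfies {\rm(A1)} and $\|\nabla u\|_{L^\phi(B_{2R})}\le d$.
\end{enumerate}
Then there are $\ell_0,C>0$, independent of $u$ and $R$, such that
\begin{equation}\label{eq:small}
\Big(\fint_{B_{2R}}(u+R)^{\ell_0}\,dx\Big)^{1/\ell_0}\le C\big(\essinf_{B_R}u+R\big).
\end{equation}
If moreover $s>\max\{\frac np,1\}(q-p)$ in case {\rm(1)}, or $p^*>q$ in case {\rm(2)}, then
\begin{equation}\label{eq:large}
\Big(\fint_{B_{2\sigma R}}(u+R)^{\ell}\,dx\Big)^{1/\ell}\le C_{\ell,\sigma}\big(\essinf_{B_R}u+R\big)
\quad\text{for all }\ell\in(0,\ell(p)),\ \sigma\in(0,1).
\end{equation}
If {\rm(A1-$s_*$)} is replaced in {\rm(1)} by {\rm(A1-$s'$)} with any $s'>s_*$, then
\eqref{eq:small} can fail.
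\end{thm}

\begin{rem}
The assumption $s\ge q-p$ of \cite{BHHK,SavSY23} is not needed, and in (2) only the gradient has to
be controlled. We have also corrected two details of the statement in \cite{BHHK}. (We refer
throughout to its arXiv version.)

First, \eqref{eq:large} is printed there with $\sigma=1$. This requires the hypotheses in a larger
ball, and the proof in \cite{BHHK} also enlarges the ball at this point. Indeed, for $\phi(x,t)=t^2$
and $n\ge2$, the Poisson kernel of $B_{2R}$ is in $L^1(B_{2R})$ but not in $L^{n/(n-1)}(B_{2R})$,
although $\frac n{n-1}<\ell(2)$. If the hypotheses hold in $B_{2R/\sigma}$ for some $\sigma<1$, then
\eqref{eq:large} applied in that ball gives \eqref{eq:small} for every $\ell_0<\ell(p)$.

Second, the sharpness claim is printed with $s'<s_*$. Since (A1-$s'$) becomes stronger as $s'$
decreases, this should read $s'>s_*$, in agreement with the example in \cite[Section~5]{BHHK}.
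\end{rem}

The idea of the proof is to divide by the cut-off function. Let $v\ge1$ be a supersolution in the
unit ball and let $\eta(x):=1-|x|$. The sublevel sets of $z:=v/\eta$ are compactly contained in the
ball. Hence $z$ satisfies a Caccioppoli inequality with the same domain and the same weight on both
sides, and error terms can be absorbed at once instead of being iterated away. For \eqref{eq:small}
we use only those levels at which $\phi$ is essentially independent of $x$. The higher levels are
recovered by one application of H\"older's inequality.

Several ingredients are borrowed. Dividing by $\phi^-$ in the test function, and treating the
quotient $\phi/\phi^-$ by H\"older's inequality, come from \cite{BHHK}, and so does the model for
our counter-example. The restriction to good levels appears in different forms in
\cite{BHHK,SavSY23}. Lemma~\ref{lem:poincare} is a case of the inequality of Boas and Straube
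\cite{BoaS88}. The differential inequality in Theorem~\ref{thm:truncated} is that of
\cite[Chapter~2, Lemma~5.1]{LadU68}. Summing increments of infima over dyadic balls, as in
Proposition~\ref{prop:mean}, is familiar from potential estimates \cite{KilM92}. For standard growth,
other ways around the John--Nirenberg lemma are found in \cite{BomG72,Tru71}, and integrability up to
the boundary in \cite{Lin93}.

\section{Preliminaries}\label{sect:prelim}

Our terminology is that of \cite{BHHK,HarH19}. For $\phi:\Omega\times[0,\infty)\to[0,\infty)$ and a
ball $B$ we write $\phi_B^+(t):=\esssup_{B\cap\Omega}\phi(\cdot,t)$ and
$\phi_B^-(t):=\essinf_{B\cap\Omega}\phi(\cdot,t)$. In the following conditions $L\ge1$ and
$\beta_0\in(0,1]$ are constants, $x$ is almost any point, and $t>0$ and $\lambda\ge1$ are arbitrary.
\begin{itemize}
\item[(A0)] $\phi(x,\beta_0)\le1\le\phi(x,1/\beta_0)$.
\item[(aInc)$_p$] $\phi(x,\lambda t)\ge L^{-1}\lambda^p\phi(x,t)$.
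\item[(aDec)$_q$] $\phi(x,\lambda t)\le L\lambda^q\phi(x,t)$.
\item[(A1-$\omega$)] $\phi(x,\beta_0t)\le\phi(y,t)$ for every ball $B$ and a.e.\ $x,y\in B\cap\Omega$,
provided that $1\le\omega_B^-(t)\le1/|B|$.
\end{itemize}
The choices $\omega(x,t)=t^s$ and $\omega=\phi$ are denoted by (A1-$s$) and (A1), and (aDec) means
(aDec)$_q$ for some $q$. Functions in $\Phiw(\Omega)$ are non-decreasing in $t$, satisfy (aInc)$_1$,
have limits $0$ and $\infty$ at $t=0$ and $t=\infty$, and are such that $\phi(\cdot,|g|)$ is
measurable for measurable $g$. The norm of $L^\phi(B)$ is
$\inf\{\lambda>0:\int_B\phi(x,|g|/\lambda)\,dx\le1\}$, and $W^{1,\phi}(B)$ consists of the Sobolev
functions with $u,|\nabla u|\in L^\phi(B)$. Under (aDec), a bound on the norm gives a bound on
$\int_B\phi(x,|g|)\,dx$.

\emph{From now on $\phi\in\Phiw(\Omega)$ satisfies {\rm(A0)}, {\rm(aInc)}$_p$ and {\rm(aDec)}$_q$
with $1<p\le q<\infty$.} Constants, including those implicit in $\lesssim$ and $\approx$, may depend
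on $n,p,q,L,\beta_0,\nu,\Lambda$ and on the parameters in the hypotheses, but never on $u$ or on the
ball. We write $\|g\|_{s,B}:=(\fint_B|g|^s\,dx)^{1/s}$ for $0<s\le\infty$ (the essential supremum if
$s=\infty$), and we omit $B$ when it is clear.

The functions $\phi_B^\pm$ inherit (A0), (aInc)$_p$ and (aDec)$_q$. By considering rational $t$, we
see that $\phi_B^-(t)\lesssim\phi(x,t)\lesssim\phi_B^+(t)$ for all $t$ and all $x\in B$ outside one
null set. For $a\ge0$, $t>0$ and $\lambda\ge1$, the growth conditions give
\begin{align}
\Big(\frac at\Big)^p&\le1+L\,\frac{\phi(x,a)}{\phi(x,t)},\label{eq:power}\\
\frac{\phi(x,\lambda t)}{\phi_B^-(\lambda t)}
&\le L^2\lambda^{q-p}\,\frac{\phi(x,t)}{\phi_B^-(t)}.\label{eq:ratio}
\end{align}
The continuity of $\phi$ in $x$ enters only through the next notion.

\begin{defn}
A number $M\in[1,\infty)$ is \emph{admissible} in $B$, with constant $K$, if
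$\phi_B^+(t)\le K\phi_B^-(t)$ for all $t\in[1,M]$.
\end{defn}

If $M$ is admissible, then, as in \eqref{eq:ratio},
\begin{equation}\label{eq:above}
\phi_B^+(t)\lesssim\max\{1,t/M\}^{q-p}\,\phi_B^-(t)\quad\text{for all }t\ge1.
\end{equation}
In particular, every $M'$ with $1\le M'\lesssim M$ is admissible, with a larger constant.

Let $u\ge0$ be a supersolution in $B(x_0,r)$. Then $v(y):=1+u(x_0+ry)/r$ is a supersolution in the
unit ball, with $x$ replaced by $x_0+ry$ in $f$ and $\phi$. This change preserves \eqref{eq:growth},
(A0), (aInc)$_p$, (aDec)$_q$ and admissibility. In the rest of this section we are in the resulting
\emph{normalized setting}: $B$ is the unit ball, $v\ge1$ is a supersolution in $B$,
$\phi^\pm:=\phi_B^\pm$, and
\[
\eta(x):=1-|x|,\qquad z:=\frac v\eta,\qquad z_T:=\min\{z,T\}.
\]
Observe that $z\ge v\ge1$, that $\eta\nabla z=\nabla v-z\nabla\eta$, and that $\{z<T\}$ lies in the
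compact set $\{\eta\ge1/T\}$.

A \emph{median} of $w$ in a ball is a number $\mu$ such that each of the sets $\{w\ge\mu\}$ and
$\{w\le\mu\}$ fills at least half of the ball.

\begin{lem}\label{lem:poincare}
If $\mu$ is a median of $w\in W^{1,1}(B)$, then $\int_B|w-\mu|\,dx\lesssim\int_B\eta|\nabla w|\,dx$.
\end{lem}

\begin{proof}
A median minimizes $c\mapsto\int_B|w-c|\,dx$, so we may replace $\mu$ by $c:=\fint_{B_{1/2}}w\,dx$.
By density we may then take $w$ smooth. Since $|w(x)-w(\frac x2)|\le\int_{1/2}^1|\nabla w(\tau x)|\,d\tau$,
\[
\int_B|w(x)-w(\tfrac x2)|\,dx\le2^n\int_{1/2}^1\int_{B_\tau}|\nabla w|\,dy\,d\tau
\le2^n\int_B\eta|\nabla w|\,dy.
\]
The Poincar\'e inequality in $B_{1/2}$, where $\eta\ge\frac12$, gives the same bound for
$\int_B|w(\frac x2)-c|\,dx$, up to a constant.
\end{proof}

The equation is used only in the next lemma.

\begin{lem}\label{lem:test}
Let $h\in W^{1,1}(B)$ and $\rho,b$ be non-negative bounded measurable functions, with $h$ and $\rho$
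compactly supported in $B$. If $|\nabla h+\rho\nabla v|\le\rho b$ almost everywhere, then
\[
\int_B\phi(x,|\nabla v|)\,\rho\,dx\lesssim\int_B\phi(x,b)\,\rho\,dx.
\]
\end{lem}

\begin{proof}
The assumptions imply that $h\in W^{1,\phi}(B)$ and that the left-hand side is finite. Testing with
$h$ and using \eqref{eq:growth}, we get
\[
\nu\int_B\phi(x,|\nabla v|)\,\rho\,dx\le\Lambda\int_B\frac{\phi(x,|\nabla v|)}{|\nabla v|}\,b\rho\,dx.
\]
The part of the last integral where $b\le\frac\nu{2\Lambda}|\nabla v|$ is absorbed on the left.
Elsewhere $|\nabla v|\lesssim b$, and so $\phi(x,|\nabla v|)/|\nabla v|\lesssim\phi(x,b)/b$ by
(aInc)$_1$ and (aDec)$_q$.
\end{proof}

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
For $\gamma<p-1$, $N\ge0$ and $1\le T<\infty$,
\[
\int_{\{z<T\}}\Big(\frac{\eta|\nabla z|}z\Big)^pz^\gamma\eta^N\,dx
\le C\int_{\{z<T\}}\frac{\phi(x,z)}{\phi^-(z)}\,z^\gamma\eta^N\,dx.
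\]
The constant depends on $N$ and on an upper bound for $1/(p-1-\gamma)$, but not on $T$.
\end{lem}

\begin{proof}
For $t\ge1$ define the Lipschitz function
\[
g(t):=\int_{\min\{t,T\}}^T\frac{\tau^\gamma}{\phi^-(\tau)}\,d\tau
\le\frac{Lt^p}{\phi^-(t)}\int_t^\infty\tau^{\gamma-p}\,d\tau
=\frac L{p-1-\gamma}\,\frac{t^{\gamma+1}}{\phi^-(t)};
\]
the inequality is (aInc)$_p$. Let $h:=\eta^{N+1}g(z)$ and
$\rho:=\chi_{\{z<T\}}\,\eta^Nz^\gamma/\phi^-(z)$. By the chain rule,
\[
\nabla h=-\rho\,(\nabla v-z\nabla\eta)+(N+1)\eta^Ng(z)\nabla\eta .
\]
(The countably many levels at which $g'$ jumps do no harm, since $\nabla z=0$ a.e.\ on them.)
Therefore $|\nabla h+\rho\nabla v|\le C\rho z_T$, and Lemma~\ref{lem:test} gives
$\int_B\phi(x,|\nabla v|)\rho\,dx\lesssim\int_B\phi(x,z)\rho\,dx$. The claim follows, since by
\eqref{eq:power}
\[
\Big(\frac{\eta|\nabla z|}z\Big)^p\le\Big(1+\frac{|\nabla v|}z\Big)^p
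\lesssim\frac{\phi(x,z)+\phi(x,|\nabla v|)}{\phi^-(z)}.\qedhere
\]
\end{proof}

\section{The weak Harnack inequality}

We begin with the inequality for a supersolution truncated at an admissible level, which requires
no a priori bound. Next we show how to raise the exponent, and how to control the mean value when
only the gradient is known to be integrable. The general theorem combines these three facts.

\begin{thm}\label{thm:truncated}
Let $u\ge0$ be a supersolution in $B_r$, let $v:=\frac{u+r}r$, and let $M$ be admissible in $B_r$
with constant $K$. There are $\varepsilon,C>0$, depending on $K$ but not on $M$, such that
\[
\|\min\{v,M\}\|_{\varepsilon,B_r}\le C\essinf_{B_{r/2}}v.
\]
\end{thm}

\begin{proof}
We pass to the normalized setting. Let $\mu\in[1,M]$ be a median of $z_M$ in $B$.

Let $0<|\gamma|\le\frac{p-1}2$ and $w:=z_M^\gamma$. This function is bounded, is constant near
$\partial B$, and has $\mu^\gamma$ as a median. In $\{z<M\}$ we have $\phi(x,z)\lesssim\phi^-(z)$.
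Hence Lemma~\ref{lem:poincare}, the inequality $a\le1+a^p$ and Lemma~\ref{lem:cacc} with $N=0$ and
$T=M$ yield
\[
\int_B|w-\mu^\gamma|\,dx\lesssim|\gamma|\int_{\{z<M\}}\frac{\eta|\nabla z|}z\,z^\gamma\,dx
\lesssim|\gamma|\int_Bw\,dx,
\]
with constants independent of $\gamma$. For $\gamma=\pm\varepsilon$ and $\varepsilon$ small, the
left-hand side is thus at most $\frac12\int_Bw\,dx$. We conclude that
\begin{equation}\label{eq:both}
\fint_Bz_M^{\varepsilon}\,dx\le2\mu^{\varepsilon}
\quad\text{and}\quad
\fint_Bz_M^{-\varepsilon}\,dx\le2\mu^{-\varepsilon}.
\end{equation}

Let $k:=\delta\mu$, with $\delta\in(0,1)$ to be chosen. As $\min\{v,M\}\le z_M$, the first inequality
in \eqref{eq:both} reduces the theorem to showing that $v\ge k/4$ a.e.\ in $B_{1/2}$. This is clear
if $k\le1$, so let $k\in(1,M]$. Put $U:=k\eta-v$ and $A_t:=\{U>t\}$ for $t\ge0$. Since
$A_0=\{z<k\}=\{z_M<k\}$, the second inequality in \eqref{eq:both} gives $|A_0|\le2\delta^\varepsilon|B|$.

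Lemma~\ref{lem:test} with $h=(U-t)_+$, $\rho=\chi_{A_t}$ and $b=k$ shows that
\[
\int_{A_t}\phi(x,|\nabla v|)\,dx\lesssim\phi^+(k)|A_t|\lesssim\phi^-(k)|A_t|.
\]
Hence $\int_{A_t}|\nabla U|\,dx\lesssim k|A_t|$ by \eqref{eq:power}. By H\"older's inequality and the
Sobolev inequality in $W^{1,1}_0(B)$,
\[
I(t):=\int_B(U-t)_+\,dx\lesssim|A_t|^{\frac1n}\int_{A_t}|\nabla U|\,dx\lesssim k\,|A_t|^{\frac{n+1}n}.
\]
The function $I$ is Lipschitz and $I'(t)=-|A_t|$ for a.e.\ $t$. Thus
$-\frac d{dt}I^{\frac1{n+1}}\gtrsim k^{-\frac n{n+1}}$ as long as $I>0$. It follows that $I(t_0)=0$
for some
\[
t_0\lesssim k^{\frac n{n+1}}I(0)^{\frac1{n+1}}\lesssim k|A_0|^{\frac1n}\lesssim k\,\delta^{\frac\varepsilon n}.
\]
We fix $\delta$ so that $t_0\le k/4$. Then $v\ge k\eta-k/4\ge k/4$ a.e.\ in $B_{1/2}$.
\end{proof}

The optimal exponent is reached by a single application of the Sobolev inequality.

\begin{prop}\label{prop:raise}
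Let $u\ge0$ be a supersolution in $B_r$ and let $v:=\frac{u+r}r$. Suppose that
\begin{equation}\label{eq:beta}
\fint_{B_r}\Big(\frac{\phi(x,v)}{\phi_{B_r}^-(v)}\Big)^\beta dx\le K
\quad\text{for some }\beta>\max\{\tfrac np,1\}.
\end{equation}
Then $\|v\|_{\ell,B_{\sigma r}}\lesssim\|v\|_{\ell_0,B_r}$ for all $\ell\in(0,\ell(p))$, $\ell_0>0$ and
$\sigma\in(0,1)$.
\end{prop}

\begin{proof}
We pass to the normalized setting. Let $\beta':=\frac\beta{\beta-1}$. Since $1<\beta'<p^*/p$ and
$\ell(p)=(p-1)p^*/p$, we can choose $\kappa\in(\beta',p^*/p)$ and $\gamma\in(0,p-1)$ with
$\gamma\kappa\ge\ell$. Let $a:=\min\{1,\ell_0/\gamma\}$, define $\theta\in(0,1)$ by
$\frac1{\beta'}=\frac{1-\theta}\kappa+\frac\theta a$, and put
\[
Y:=z_T^\gamma\,\eta^N,\qquad\text{where } N:=\gamma+q/\theta>p \text{ and } T>1.
\]
Then $Y$ is bounded and $Y^{1/p}\in W^{1,p}_0(B)$, because $z_T=T$ near $\partial B$. We use the
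embedding of $W^{1,p}_0(B)$ in $L^{p\kappa}(B)$, Lemma~\ref{lem:cacc} with $N-p$ in place of $N$, and
\eqref{eq:ratio} with $\lambda=1/\eta$:
\begin{align*}
\|Y\|_\kappa
&\lesssim\int_{\{z<T\}}\Big(\frac{\eta|\nabla z|}z\Big)^pz^\gamma\eta^{N-p}\,dx+\int_BY\eta^{-p}\,dx\\
&\lesssim\int_B\frac{\phi(x,z)}{\phi^-(z)}\,Y\eta^{-p}\,dx
\lesssim\int_B\frac{\phi(x,v)}{\phi^-(v)}\,Y\eta^{-q}\,dx.
\end{align*}
By \eqref{eq:beta} and two applications of H\"older's inequality,
\[
\|Y\|_\kappa\lesssim\|Y\eta^{-q}\|_{\beta'}\le\|Y\|_\kappa^{1-\theta}\,\|Y\eta^{-q/\theta}\|_a^\theta.
\]
Here $Y\eta^{-q/\theta}=(\eta z_T)^\gamma\le v^\gamma$. Dividing by $\|Y\|_\kappa^{1-\theta}$, we get
$\|Y\|_\kappa\lesssim\|v\|_{\ell_0}^\gamma$. As $T\to\infty$, $Y$ increases to $v^\gamma\eta^{q/\theta}$.
The claim follows, since $\eta\ge1-\sigma$ in $B_\sigma$ and $\gamma\kappa\ge\ell$.
\end{proof}

A bound on the gradient does not limit the size of $u$. The next result, which is needed only in
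the Sobolev case, makes up for this.

\begin{prop}\label{prop:mean}
Let $u\ge0$ be a supersolution in $B_{2R}$. Suppose that $1+\fint_{B'}|\nabla u|\,dx$ is admissible in
$B'$, with constant $K$, for every ball $B'\subset B_{2R}$. Then
\[
\fint_{B_{2R}}u\,dx\lesssim\essinf_{B_R}u+R+R\fint_{B_{2R}}|\nabla u|\,dx.
\]
\end{prop}

\begin{proof}
If $\mu$ is a median of $u$ in a ball $B'$ and $c\in\mathbb R$, then $|u-c|\ge|\mu-c|$ in half of $B'$.
So for balls $B'\subset B_r\subset B_{2R}$, with $B'$ of radius at least $r/2$, the Poincar\'e
inequality gives
\begin{equation}\label{eq:median}
\Big|\mu-\fint_{B_r}u\,dx\Big|\lesssim r\fint_{B_r}|\nabla u|\,dx.
\end{equation}

Let $x_0\in B_R$ be a Lebesgue point of $u$ and $r_j:=2^{-j}R$ for $j\ge0$. In the ball $B(x_0,r_j)$,
let $m_j$ be the essential infimum of $u$, let $\mu_j$ be a median of $u$, and let $G_j$ be the mean
of $|\nabla u|$. Then $\mu_{j+1}\ge m_j$, and $|\mu_j-\mu_{j+1}|\lesssim r_jG_j$ by \eqref{eq:median}.
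This gives the first inequality in
\[
\mu_j-\mu_{j+1}\lesssim\min\{\mu_j-m_j,\,r_jG_j\}\lesssim m_{j+1}-m_j+r_j.
\]
The second is Theorem~\ref{thm:truncated} for $u-m_j$ in $B(x_0,r_j)$ with $M=1+G_j$, since
$u\ge\mu_j$ in half of this ball. Both sides telescope. As $m_0\ge0$ and $m_J\le\mu_J$, summing over
$j<J$ gives
\[
\mu_0\lesssim\mu_J+R\le2\fint_{B(x_0,r_J)}u\,dx+R.
\]
Letting $J\to\infty$, we get $\mu_0\lesssim u(x_0)+R$. We now compare $\mu_0$ with
$\fint_{B_{2R}}u\,dx$ by \eqref{eq:median} and take the infimum over $x_0$.
\end{proof}

We can now prove the general form of the weak Harnack inequality.

\begin{thm}\label{thm:general}
Let $u\ge0$ be a supersolution in $B:=B_{2R}$ and let $v:=\frac{u+2R}{2R}$. Suppose that, with
constant $K$, either
\begin{enumerate}
\item $\|v\|_{s,B}$ is admissible in $B$ for some $s\in(0,\infty]$; or
\item $1+\fint_{B'}|\nabla u|\,dx$ is admissible in $B'$ for every ball $B'\subset B$.
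\end{enumerate}
Then \eqref{eq:small} holds. If \eqref{eq:beta} is also satisfied in $B$, then \eqref{eq:large} holds.
In case {\rm(1)}, condition \eqref{eq:beta} is automatic when $s>\max\{\frac np,1\}(q-p)$.
\end{thm}

\begin{proof}
Let $m:=\essinf_{B_R}v$. Inequality \eqref{eq:small} is equivalent to $\|v\|_{\ell_0}\lesssim m$.

In case (1), let $M:=\|v\|_s$ and $\frac1{\ell_0}:=\frac1\varepsilon+\frac1s$. Since
$v=\min\{v,M\}\max\{1,v/M\}$, H\"older's inequality and Theorem~\ref{thm:truncated} give
\[
\|v\|_{\ell_0}\le\|\min\{v,M\}\|_\varepsilon\,\|\max\{1,v/M\}\|_s\lesssim m.
\]
In case (2), let $G:=1+\fint_B|\nabla u|\,dx$. Proposition~\ref{prop:mean} says that
$\|v\|_1\lesssim m+G$. If $G\le m$, we are done. Otherwise $\|v\|_1\lesssim G$, so $\|v\|_1$ is
admissible and case (1) applies with $s=1$.

Under \eqref{eq:beta}, inequality \eqref{eq:large} follows from \eqref{eq:small} and
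Proposition~\ref{prop:raise}. Finally, in case (1), \eqref{eq:above} shows that
$\phi(x,v)/\phi_B^-(v)\lesssim\max\{1,v/M\}^{q-p}$. So the integral in \eqref{eq:beta} is bounded
whenever $\beta(q-p)\le s$, which proves the last claim.
\end{proof}

\section{Special cases}

It remains to see that the conditions of \cite{BHHK} provide admissible levels.

\begin{lem}\label{lem:admissible}
Let $\omega$ be non-decreasing in $t$ and satisfy {\rm(A0)} and {\rm(aInc)}$_\tau$ for some $\tau>0$.
Let $\phi$ satisfy {\rm(A1-$\omega$)} and let $B\subset\Omega$ be a ball.
\begin{enumerate}
\item If $M\ge1$ and $\omega_B^-(M)\lesssim1+1/|B|$, then $M$ is admissible in $B$.
\item If $\omega\in\Phiw(\Omega)$ also satisfies {\rm(aDec)}, $\tau\ge1$ and
$\|\nabla u\|_{L^\omega(B)}\le d$, then $1+\|\nabla u\|_{\tau,B}$ is admissible in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (aInc)$_\tau$ there is a constant $c\in(0,1)$ with $\omega_B^-(cM)<\max\{1,1/|B|\}$. Let
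$t\in[1,M]$. If $\omega_B^-(ct)\ge1$, then (A1-$\omega$) gives $\phi_B^+(\beta_0ct)\le\phi_B^-(ct)$,
and so $\phi_B^+(t)\lesssim\phi_B^-(t)$ by (aDec)$_q$. Otherwise $t\approx1$ by (A0) of $\omega$, and
then $\phi_B^+(t)\approx1\approx\phi_B^-(t)$.

(2) Inequality \eqref{eq:power} holds with $\omega$ and $\tau$ in place of $\phi$ and $p$. With $t=1$
it shows that $G:=\|\nabla u\|_{\tau,B}$ is finite. If $G>0$, we average it over $B$ with
$a=|\nabla u|$ and $t=G/2$, and obtain
\[
(2^\tau-1)\,\omega_B^-(G/2)\le L\fint_B\omega(x,|\nabla u|)\,dx\lesssim\frac1{|B|}.
\]
Thus $\omega_B^-(1+G)\lesssim1+1/|B|$ by (A0) and (aDec), and (1) applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:small} and \eqref{eq:large} in Theorem~\ref{thm:main}]
Let $B$, $v$ and $m$ be as in Theorem~\ref{thm:general} and its proof.

In case (1), $\|v\|_s\lesssim1+R^{-1-n/s}=1+R^{-n/s_*}$. Hence $\|v\|_s$ is admissible by
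Lemma~\ref{lem:admissible}(1) with $\omega(x,t)=t^{s_*}$, and Theorem~\ref{thm:general} gives both claims.

In case (2), Lemma~\ref{lem:admissible}(2) with $\omega=\phi$ and $\tau=p$ shows that
$1+\|\nabla u\|_{p,B'}$ is admissible in every ball $B'\subset B$. So assumption (2) of
Theorem~\ref{thm:general} holds, and \eqref{eq:small} follows. Suppose now that $p^*>q$ and
$\ell<\ell(p)$. Let $s:=p^*$ if $p<n$, and $s:=\ell+q$ otherwise. Then $s\ge\ell$ and
$s>\max\{\frac np,1\}(q-p)$; for $p<n$ the latter inequality is equivalent to $p^*>q$. With
$G:=1+\|\nabla u\|_{p,B}$, the Sobolev--Poincar\'e inequality and Proposition~\ref{prop:mean} give
\[
\|v\|_s\lesssim\|v\|_1+G\lesssim m+G.
\]
If $G\le m$, this implies \eqref{eq:large}. Otherwise $\|v\|_s\lesssim G$ is admissible, and
\eqref{eq:large} follows from case (1) of Theorem~\ref{thm:general}.
\end{proof}

The same two results, with $s=\tau=1$, immediately give \cite[Theorem~3.9]{BHHK}. As in the proof
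there, the hypotheses refer to the ball in which $u$ is a supersolution.

\begin{cor}\label{cor:omega}
Let $\omega\in\Phiw(\Omega)$ satisfy {\rm(A0)} and {\rm(aDec)}, and let $\phi$ satisfy
{\rm(A1-$\omega$)}. Let $u\ge0$ be a supersolution in $B:=B_{2R}$ such that
\[
\omega_B^-\Big(\fint_B\frac{u+2R}{2R}\,dx\Big)\le\frac d{|B|}
\qquad\text{or}\qquad
\|\nabla u\|_{L^\omega(B)}\le d.
\]
Then \eqref{eq:small} holds. If \eqref{eq:beta} is also satisfied in $B$, then \eqref{eq:large} holds.
\end{cor}

\begin{rem}
In \cite{BHHK} the first alternative is accompanied by the bound in \eqref{eq:beta} with $\beta=1$ in
all sub-balls, which we do not need. Furthermore, \cite[Proposition~4.1]{BHHK} deduces the first
alternative from $\|u\|_{W^{1,\omega}(B)}\le d$. That implication is not uniform in $R$, as
$\omega(x,t)=t^p$ and $u\equiv R^{-n/p}$ show. Proposition~\ref{prop:mean} takes its place.
\end{rem}

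\section{The double phase case and a counter-example}

Let $\phi(x,t):=t^p+a(x)t^q$ with $1<p<q$. Suppose that $a\ge0$ is bounded and that
$a(x)\lesssim a(y)+|x-y|^\alpha$; the latter holds if $a^\lambda\in C^{0,\alpha\lambda}$ for some
$\lambda>0$. For $x,y\in B_r$ we have $\phi(x,t)\lesssim(1+r^\alpha t^{q-p})\phi(y,t)$. Hence $\phi$
satisfies (A1-$s'$) whenever $\alpha\ge\frac n{s'}(q-p)$. In particular, Theorem~\ref{thm:main}(1)
applies for every $s\in(0,\infty]$ with $\alpha\ge(\frac ns+1)(q-p)$.

We finish by proving the last claim of Theorem~\ref{thm:main}, with a variant of the one-dimensional
example of \cite[Section~5]{BHHK} that works in every dimension. Let $s'>s_*$, let $\Omega$ be the
unit ball, and put
\[
\alpha:=\tfrac n{s'}(q-p),\qquad a(x):=\max\{-x_1,0\}^\alpha,\qquad
f(x,\xi):=\big(|\xi|^{p-2}+a(x)|\xi|^{q-2}\big)\xi.
\]
Then \eqref{eq:growth} and (A1-$s'$) hold. For small $R$ let $H:=R^{-n/s_*}$. Define
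$g(t)\in(0,H]$, and then $u$ in $B_{2R}:=B(0,2R)$, by
\[
g(t)^{p-1}+\max\{-t,0\}^\alpha g(t)^{q-1}=H^{p-1},\qquad u(x):=\int_{-2R}^{x_1}g(t)\,dt.
\]
The field $f(x,\nabla u)=H^{p-1}e_1$ is constant, so $u$ is a solution. Since $0\le u\le4RH=4R^{-n/s}$,
the norm $\|u\|_{L^s(B_{2R})}$ is bounded independently of $R$.

For $t\ge0$ we have $g(t)=H$. Thus $u\ge RH$ where $x_1>R$, and the left-hand side of
\eqref{eq:small} is at least $c(n,\ell_0)RH$. For $t\le-R$ we have
$g(t)\le H(R^\alpha H^{q-p})^{-1/(q-1)}$. Therefore
\[
\frac{\essinf_{B_R}u+R}{RH}\le(R^\alpha H^{q-p})^{-\frac1{q-1}}+\frac1H\longrightarrow0
\quad\text{as }R\to0,
\]
because $R^\alpha H^{q-p}=R^{n(q-p)(1/s'-1/s_*)}\to\infty$. So \eqref{eq:small} fails for every choice
of $\ell_0$ and $C$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
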